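\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\fe}{f^\varepsilon}
\newcommand{\fin}{f^\varepsilon_{\mathrm{in}}}
\newcommand{\nin}{n_{\mathrm{in}}}
\newcommand{\Min}{M_{\mathrm{in}}}
\newcommand{\calE}{\mathcal E}
\newcommand{\He}{\mathcal H^\varepsilon}
\newcommand{\De}{\mathcal D^\varepsilon}
\newcommand{\Divx}{\mathrm{div}_x}
\newcommand{\Divv}{\mathrm{div}_v}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dv}{\,\mathrm dv}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\dvx}{\,\mathrm dv\mathrm dx}

\begin{document}

\title{A short proof of the fluid limit for collisional strongly
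magnetized plasma in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bostan and Vu on the fluid limit of the
Vlasov-Poisson-Fokker-Planck system in a strong curved magnetic field. The limit
model is read as a continuity equation coupled to a force balance. The modulated
energy estimate then follows from the free energy inequality and one test
function, affine in the velocity. The error term improves from $\sqrt\eps$ to
$\eps$, and no uniform bound on the initial energy is needed.
\end{abstract}

\paragraph{Keywords:} Strongly magnetized plasmas, Relative entropy, Perturbed
test function.

\paragraph{AMS classification:} 35Q83, 35Q84, 82D10.

\section{Introduction}

In a magnetic confinement device, charged particles turn rapidly around the
magnetic lines and drift slowly across them. A kinetic description has to resolve
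both motions, so over long times one would like to replace it by a model for the
drift alone.

For the Vlasov-Poisson system in a uniform magnetic field, such limits were
justified by Golse and Saint-Raymond \cite{GSR}, Brenier \cite{Bre} and
Saint-Raymond \cite{SR}. Degond and Filbet \cite{DF} gave a formal derivation for
non-uniform fields. With Fokker-Planck collisions the particles also reach an
equilibrium along the magnetic lines, as studied by Herda and Rodrigues
\cite{HR}. Bostan and Vu proved the convergence of the nonlinear
Vlasov-Poisson-Fokker-Planck (VPFP) system, in two dimensions \cite{BV2} and in
three dimensions with curved magnetic lines \cite{BV}. More recently, Vu
\cite{Vu} treated the coupling with the Maxwell equations in two space
dimensions, and Choi and Jung \cite{CJ} obtained quantitative estimates for Riesz
interactions in a uniform field.

This paper concerns the three dimensional result \cite[Theorem 2.1]{BV}. The
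original proof splits the momentum balance into its parts orthogonal and parallel
to the field. From them it builds an approximate fluid equation, an approximate
Lagrange multiplier and an approximate constraint. These are compared with the
limit model by means of identities for the drift velocity and the conservation of
the limit free energy. A separate bound on the kinetic energy closes the
estimate.

We need none of these steps. Let $k$ be the electrochemical potential of the limit
concentration, $W$ its velocity, $e$ the direction of the field and $\omega_c$
the cyclotron frequency. The drift law and the constraint together amount to the
force balance $\nabla_xk=\omega_c\,W\wedge e$. This says precisely that the
singular terms cancel when the kinetic equation is tested against
$k+\eps\,v\cdot W$. We switch off the corrector $\eps\,v\cdot W$ over a time
$\eps^2$ at both ends of the time interval. This removes the boundary terms,
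which are the source of the error $\sqrt\eps$ in \cite{BV}.

The tools are classical. The relative entropy method is due to Yau \cite{Yau},
and the estimate of the electric term by the Maxwell stress tensor is that of
Brenier \cite{Bre}. Both are used in \cite{BV}, from which we also take the field
$W$ and the way of absorbing velocity moments in the dissipation. Correcting a
test function to cancel singular terms is the perturbed test function method, see
\cite{Ev}. To first order, our corrector amounts to shifting the limit Maxwellian
by $\eps W$. Comparison states of this kind are used for diffusive limits by
Lattanzio and Tzavaras \cite{LT} and by Choi and Jung \cite{CJ}. The control of
moments by the relative entropy through Young's inequality is as in \cite{BGL}.
Our contribution is to apply such a corrector to the constrained model, through
the force balance, and to cut it off in time.

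\section{Setting of the problem and main result}

\subsection{The physical model and its limit}

The mass $m$, the permittivity $\epsilon_0$, the relaxation time $\tau$ and the
velocity diffusion $\sigma$ are positive constants, and the charge is $q\ne0$.
The magnetic field $B(x)e(x)$ is smooth, with $B>0$, $|e|=1$ and $\Divx(Be)=0$,
and we put $\omega_c=qB/m$. Integrals in $x$ and $v$ are taken over $\R^3$. A
concentration $\rho$ generates the potential and the field
\[
\Phi[\rho]=\frac{q}{4\pi\epsilon_0}\,\frac1{|x|}\star\rho,\qquad
E[\rho]=-\nabla_x\Phi[\rho].
\]
For $0<\eps\le1$, the scaled VPFP system is
\begin{equation}\label{VPFP}
\eps\partial_t\fe+v\cdot\nabla_x\fe
+\Big(\frac qmE^\eps+\frac{\omega_c}{\eps}\,v\wedge e\Big)\cdot\nabla_v\fe
=\frac1\tau\Divv(\sigma\nabla_v\fe+v\fe),\qquad \fe(0)=\fin,
\end{equation}
where $n^\eps=\int\fe\dv$ and $E^\eps=E[n^\eps]$. The expected limit is
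$n(t,x)M(v)$, where $M(v)=(2\pi\sigma)^{-3/2}e^{-|v|^2/2\sigma}$ and
\begin{equation}\label{Lim}
\partial_tn+\Divx\Big(\frac{ne}{\omega_c}\wedge\nabla_xk\Big)+Be\cdot\nabla_xp=0,
\qquad Be\cdot\nabla_xk=0,\qquad k=\sigma(1+\ln n)+\frac qm\Phi.
\end{equation}
Here $\Phi=\Phi[n]$, we write $E=E[n]$, and $p$ is the Lagrange multiplier of the
constraint. By a \emph{regular solution} we mean a positive, locally Lipschitz
solution $n$ of \eqref{Lim} on $[0,T]\times\R^3$ such that
\begin{equation}\label{W}
\nin:=n(0)\in L^1\cap L^\infty(\R^3),\qquad
W:=\frac e{\omega_c}\wedge\nabla_xk+\frac{pBe}{n}\in W^{1,\infty}((0,T)\times\R^3).
\end{equation}
Positivity is not a restriction, see Remark \ref{Vacuum}.

\subsection{Main result}

Let $h(s)=s\ln s-s+1$. The modulated energy of the concentrations is
\[
\calE[n^\eps|n]=\sigma\int n\,h\Big(\frac{n^\eps}n\Big)\dx
+\frac{\epsilon_0}{2m}\int|E^\eps-E|^2\dx .
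\]
The total modulated energy and the dissipation are
\[
\He=\calE[n^\eps|n]+\sigma\iint n^\eps M\,h\Big(\frac{\fe}{n^\eps M}\Big)\dvx,
\qquad
\De=\iint\frac{|\sigma\nabla_v\fe+v\fe|^2}{\fe}\dvx .
\]

\begin{thm}\label{Main}
Let $T>0$ and $B\in L^\infty(\R^3)$. Let $(\fe)_{0<\eps\le1}$ be weak solutions
of \eqref{VPFP} on $[0,T]$, in the sense of Definition \ref{Weak}, with
$\Min:=\sup_\eps\iint\fin\dvx<+\infty$. Let $n$ be a regular solution of
\eqref{Lim} on $[0,T]$. Then, for $0<\eps\le1$ and $0\le t\le T$,
\begin{equation}\label{Est}
\He(t)+\frac1{2\eps\tau}\int_0^t\De(s)\ds\le\big[\He(0)+C\eps\big]e^{Ct}.
\end{equation}
The constant $C$ depends only on $T$, the physical constants, $\Min$,
$\|B\|_{L^\infty}$, $\|\nin\|_{L^1\cap L^\infty}$ and $\|W\|_{W^{1,\infty}}$.

In particular, if $\He(0)\to0$ as $\eps\searrow0$, then both terms of $\He$ tend
to zero uniformly on $[0,T]$, we have $\frac1{\eps\tau}\int_0^T\De\ds\to0$, and
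\[
\fe\to nM\ \text{ in }L^\infty(0,T;L^1(\R^3\times\R^3)),\qquad
\nabla_x\Phi[n^\eps]\to\nabla_x\Phi[n]\ \text{ in }L^\infty(0,T;L^2(\R^3)).
\]
\end{thm}

\begin{remark}
Theorem \ref{Main} contains \cite[Theorem 2.1]{BV}, which has $C\sqrt\eps$ in
place of $C\eps$ and also assumes that $\inf B>0$ and that the initial energies
are bounded uniformly in $\eps$. That theorem is stated for the weak solutions
provided by \cite[Theorem 3.1]{BV}, whose hypotheses include $B\in L^\infty$. We
nevertheless explain in Remark \ref{Unbounded} how the same computation handles
an unbounded field.
\end{remark}

Section \ref{Prelim} fixes the notion of weak solution and records two standard
facts. In Section \ref{Reform} we rewrite the limit model as a force balance.
Theorem \ref{Main} is proved in Section \ref{Conv}.

\section{Preliminaries}\label{Prelim}

The operator dual to \eqref{VPFP} and the free energy are
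\begin{align*}
L\psi&=\partial_t\psi+\frac1\eps\,v\cdot\nabla_x\psi
+\frac1\eps\Big(\frac qmE^\eps+\frac{\omega_c}\eps\,v\wedge e\Big)\cdot\nabla_v\psi
+\frac1{\eps\tau}(\sigma\Delta_v\psi-v\cdot\nabla_v\psi),\\
\calE[\fe]&=\iint\Big(\sigma\ln\fe+\frac{|v|^2}2\Big)\fe\dvx
+\frac{\epsilon_0}{2m}\int|E^\eps|^2\dx .
\end{align*}

\begin{defi}\label{Weak}
A function $\fe\ge0$ with $\fe(0)=\fin$ is a weak solution of \eqref{VPFP} on
$[0,T]$ if the following conditions hold.
\begin{enumerate}
\item[(i)] The norms $\|\fe(t)\|_{L^\infty}$ and
$\|(1+|x|^2+|v|^2)\fe(t)\|_{L^1}$ are bounded on $[0,T]$.
\item[(ii)] For $t\in[0,T]$ and $\psi\in C_c^\infty([0,t]\times\R^3\times\R^3)$,
\begin{equation}\label{WF}
\Big[\iint\fe\psi\dvx\Big]_0^t=\int_0^t\!\!\iint\fe L\psi\dvx\ds .
\end{equation}
\item[(iii)] For $t\in[0,T]$,
\begin{equation}\label{FE}
\calE[\fe(t)]+\frac1{\eps\tau}\int_0^t\De\ds\le\calE[\fin].
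\end{equation}
\end{enumerate}
\end{defi}

This is the class of solutions used in \cite[Section 3]{BV}. Condition (ii) is the
distributional formulation, written for the representative that is weakly
continuous in time. For smooth solutions \eqref{FE} is an equality, obtained by
multiplying \eqref{VPFP} by
$\sigma(1+\ln\fe)+\frac{|v|^2}2+\frac qm\Phi[n^\eps]$. Solutions constructed by
regularization retain the inequality. As in \cite{BV,CJ}, we take it as part of
the notion of solution; see \cite{BV,CCJ} for the existence theory.

The bounds in (i) may depend on $\eps$, and serve only to give a meaning to the
integrals. They imply that $\fe\ln\fe$ is bounded in $L^1$ on $[0,T]$. By the
usual interpolation
$n^\eps\le C\|\fe\|_{L^\infty}^{2/5}(\int|v|^2\fe\dv)^{3/5}$, they also imply that
$n^\eps$ is bounded in
\[
X=L^1\cap L^{5/3}(\R^3).
\]

\begin{lemma}\label{Coulomb}
The maps $\Phi[\cdot]:X\to L^\infty$ and $E[\cdot]:X\to L^2\cap L^{5/2}$ are
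bounded. For $\rho,\tilde\rho\in X$ and any vector field
$U\in W^{1,\infty}(\R^3)$,
\begin{align}
\epsilon_0\int E[\rho]\cdot E[\tilde\rho]\dx&=q\int\rho\,\Phi[\tilde\rho]\dx,
\label{Green}\\
\Big|q\int\rho\,E[\rho]\cdot U\dx\Big|
&\le\epsilon_0\|\partial_xU\|_{L^\infty}\|E[\rho]\|_{L^2}^2 .\label{Stress}
\end{align}
\end{lemma}

\begin{proof}
The bounds follow from Young's convolution inequality, after splitting the
kernels at $|x|=1$. By density we may then take $\rho,\tilde\rho\in C_c^\infty$.
Both formulas follow by integrating by parts, using
\[
q\rho=\epsilon_0\Divx E[\rho],\qquad
q\rho E[\rho]=\epsilon_0\Divx\Big(E[\rho]\otimes E[\rho]-\frac{|E[\rho]|^2}2I_3\Big).
\qedhere
\]
\end{proof}

\begin{lemma}\label{Test}
Formula \eqref{WF} holds for $\psi=a(s,x)+v\cdot b(s,x)$, where $a,b$ are
Lipschitz on $[0,t]\times\R^3$ and $b$ is bounded. In particular, the mass of
$\fe$ is conserved.
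\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(\R^6)$ equal $1$ near the origin, and put
$\zeta_R=\zeta(x/R,v/R)$ for $R\ge1$. By mollification in $(s,x)$, \eqref{WF}
holds for $\zeta_R\psi$. Since $|\psi|\le CR$ on the support of $\zeta_R$, we have
$|L(\zeta_R\psi)|\le C_\eps(1+|v|^2+|E^\eps|)$ uniformly in $R$. This bound is
integrable against $\fe$, because $n^\eps$ is bounded in $L^{5/3}$ and $E^\eps$ in
$L^{5/2}$. Let $R\to+\infty$ by dominated convergence.
\end{proof}

\section{Reformulation of the limit model}\label{Reform}

From now on, $C$ denotes constants that depend only on the quantities listed in
Theorem \ref{Main}.

\begin{pro}\label{Force}
A regular solution of \eqref{Lim} satisfies
\begin{equation}\label{FB}
\partial_tn+\Divx(nW)=0,\qquad \nabla_xk=\omega_c\,W\wedge e .
\end{equation}
Its mass is conserved, $\|n(t)\|_{L^\infty}\le C$, and $k$ is Lipschitz on
$[0,T]\times\R^3$. Moreover, for all $\rho\in X$,
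\begin{align}
\partial_tk&=-\sigma\Divx W-\frac qmE\cdot W+\frac qm\partial_t\Phi,\label{dtk}\\
\int\rho\,\partial_t\Phi\dx&=-\int nW\cdot E[\rho]\dx .\label{dtPhi}
\end{align}
\end{pro}

\begin{proof}
The first equation in \eqref{FB} holds because $Be\cdot\nabla_xp=\Divx(pBe)$. The
second one holds because $\omega_cW\wedge e=(e\wedge\nabla_xk)\wedge e$ and
$e\cdot\nabla_xk=0$. Integrating the first equation along the flow of the
Lipschitz field $W$ gives the conservation of mass and the $L^\infty$ bound. Hence
$\Phi$ and $E$ are bounded.

We have $\sigma\nabla_x\ln n=\nabla_xk+\frac qmE$ and, by \eqref{FB},
$W\cdot\nabla_xk=0$. Therefore
\[
\sigma\partial_t\ln n=-\sigma\Divx W-\sigma W\cdot\nabla_x\ln n
=-\sigma\Divx W-\frac qmE\cdot W,
\]
which is \eqref{dtk}. It follows that $|\partial_tn|\le Cn$, so
$\partial_t\Phi=\Phi[\partial_tn]$ and $\partial_tk$ are bounded. So is
$\nabla_xk$, by \eqref{FB}. Finally, the symmetry of the Coulomb kernel gives
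$\int\rho\,\partial_t\Phi\dx=-\int\Phi[\rho]\,\Divx(nW)\dx$, and we integrate by
parts to obtain \eqref{dtPhi}.
\end{proof}

\begin{remark}\label{Vacuum}
If $n$ is only assumed non-negative, \eqref{FB} bounds $\nabla_x\ln n$ on the open
set $\{n(t)>0\}$. This set has no boundary point, so it is empty or equal to
$\R^3$. By conservation of mass, either $n>0$ everywhere or $n\equiv0$. In the
latter case \eqref{Est} is trivial, since $\He(0)=+\infty$ unless $\fin=0$.
\end{remark}

\section{Convergence result}\label{Conv}

Writing $\ln\frac{\fe}{nM}=\ln\frac{\fe}{n^\eps M}+\ln\frac{n^\eps}{n}$, we see
that
\begin{equation}\label{H1}
\He=\sigma\iint nM\,h\Big(\frac{\fe}{nM}\Big)\dvx
+\frac{\epsilon_0}{2m}\|E^\eps-E\|_{L^2}^2 .
\end{equation}
Expanding the logarithm and the square, and using \eqref{Green}, we get
\begin{equation}\label{H2}
\He=\calE[\fe]-\int k\,n^\eps\dx+\frac q{2m}\int n\Phi\dx+c^\eps .
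\end{equation}
Here $c^\eps=\sigma\int n\dx+\frac{3\sigma}2\ln(2\pi\sigma)\int n^\eps\dx$ does not
depend on time. As $k$ is Lipschitz, \eqref{H2} shows that $\He$ is bounded on
$[0,T]$ for each $\eps$.

The only term of \eqref{H2} that couples the two solutions is linear in $\fe$, so
its variation can be computed with a test function. Fix $t\in(0,T]$ and set
\[
\chi(s)=\min\Big\{1,\frac s{\eps^2},\frac{t-s}{\eps^2}\Big\},\quad 0\le s\le t,
\qquad\qquad \psi=k+\eps\chi\,v\cdot W .
\]

\begin{pro}\label{Balance}
We have
\begin{equation}\label{Bal}
\He(t)+\frac1{\eps\tau}\int_0^t\De\ds\le\He(0)+\int_0^t(R_1+R_2+R_3)\ds,
\end{equation}
where
\begin{align*}
R_1&=-\iint(\sigma\nabla_v\fe+v\fe)\cdot Y\dvx,\\
R_2&=-\frac qm\int(n^\eps-n)(E^\eps-E)\cdot W\dx,\\
R_3&=(1-\chi)\int n^\eps\Big(\sigma\Divx W+\frac qmE^\eps\cdot W\Big)\dx,
\end{align*}
and
\[
Y=\chi\,(v\cdot\nabla_x)W+\eps\,\partial_t(\chi W)-\frac\chi\tau W
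+\frac{1-\chi}\eps\nabla_xk .
\]
\end{pro}

\begin{proof}
The function $\psi$ is admissible by Lemma \ref{Test}, and it equals $k$ at $s=0$
and $s=t$. The time derivative of $\frac12\int n\Phi\dx$ is
$\int n\,\partial_t\Phi\dx$. Thus \eqref{H2}, \eqref{FE} and \eqref{WF} give
\begin{equation}\label{Step1}
\He(t)+\frac1{\eps\tau}\int_0^t\De\ds\le\He(0)
+\int_0^t\Big\{\frac qm\int n\,\partial_t\Phi\dx-\iint\fe L\psi\dvx\Big\}\ds .
\end{equation}
By the force balance \eqref{FB}, the magnetic term in $L\psi$ is
$\frac\chi\eps\,\omega_c(v\wedge e)\cdot W=-\frac\chi\eps\,v\cdot\nabla_xk$. It
cancels the singular term $\frac1\eps v\cdot\nabla_xk$ wherever $\chi=1$, and we
find
\begin{equation}\label{Lpsi}
L\psi=\partial_tk+\chi\frac qmE^\eps\cdot W+v\cdot Y .
\end{equation}
The field $Y$ is affine in $v$, with $\Divv Y=\chi\Divx W$. At almost every time
$\De$ is finite, so $(1+|v|)\nabla_v\fe\in L^1$ by the Cauchy-Schwarz inequality.
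An integration by parts in $v$ then yields
\[
\iint\fe\,v\cdot Y\dvx=-R_1+\chi\sigma\int n^\eps\Divx W\dx .
\]
Inserting \eqref{dtk} in \eqref{Lpsi}, we obtain
\[
\iint\fe L\psi\dvx=-R_1-R_3
+\frac qm\int n^\eps\big[(E^\eps-E)\cdot W+\partial_t\Phi\big]\dx .
\]
The expression between braces in \eqref{Step1} is therefore
\[
R_1+R_3-\frac qm\int\big[n^\eps(E^\eps-E)\cdot W+(n^\eps-n)\partial_t\Phi\big]\dx .
\]
By \eqref{dtPhi} with $\rho=n^\eps-n$, it equals $R_1+R_3+R_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We first bound the kinetic energy by $\He$. Apply Young's inequality
$ab\le h(a)+e^b-1$ with $a=\fe/(nM)$ and $b=|v|^2/4\sigma$, and integrate against
$nM$. Since $\int Me^{|v|^2/4\sigma}\dv=2^{3/2}$, formula \eqref{H1} gives
\begin{equation}\label{Kin}
\iint|v|^2\fe\dvx\le4\He+8\sigma\|\nin\|_{L^1}.
\end{equation}

The set $I=\{s\in[0,t]:\chi(s)<1\}$ has measure at most $2\eps^2$, and
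$|\chi'|\le\eps^{-2}\mathbf 1_I$ almost everywhere. Hence
$|Y|\le C(1+|v|+\eps^{-1}\mathbf 1_I)$, and by \eqref{Kin}
\[
R_1\le\frac{\De}{2\eps\tau}+\frac{\eps\tau}2\iint\fe|Y|^2\dvx
\le\frac{\De}{2\eps\tau}+C\big(\eps+\He+\eps^{-1}\mathbf 1_I\big).
\]
Next we apply \eqref{Stress} with $U=W$, first to $\rho=n^\eps-n$ and then to
$\rho=n^\eps$. As $\|E\|_{L^2}\le C$, we get
\[
R_2\le C\He,\qquad
R_3\le C\,\mathbf 1_I\big(1+\|E^\eps\|_{L^2}^2\big)\le C\big(\mathbf 1_I+\He\big).
\]
With these three bounds and $|I|\le2\eps^2$, inequality \eqref{Bal} becomes
\[
\He(t)+\frac1{2\eps\tau}\int_0^t\De\ds\le\He(0)+C\eps+C\int_0^t\He\ds .
\]
The constant does not depend on $t$ or $\eps$, and Gronwall's lemma gives
\eqref{Est}.

The two terms defining $\He$ are non-negative, so \eqref{Est} implies all the
stated limits except that of $\fe$. For the latter, \eqref{H1}, the inequality
$h(s)\ge(\sqrt s-1)^2$ and the Cauchy-Schwarz inequality give the
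Csisz\'ar-Kullback bound
\[
\|\fe-nM\|_{L^1}^2
\le\big\|\sqrt{\fe}+\sqrt{nM}\big\|_{L^2}^2\,\big\|\sqrt{\fe}-\sqrt{nM}\big\|_{L^2}^2
\le\frac2\sigma\big(\Min+\|\nin\|_{L^1}\big)\He .
\qedhere
\]
\end{proof}

\begin{remark}\label{Unbounded}
The following extension is not needed for Theorem \ref{Main}. Suppose that $B$ is
unbounded and that weak solutions exist nevertheless. Suppose also that they
satisfy the energy estimate $\eps\iint|v|^2\fe(t)\dvx\le C$ used in \cite{BV}.
Take $\chi\equiv1$. Then $\nabla_xk$ disappears from $Y$, we have $R_3=0$, and the
right hand side of \eqref{Bal} gains the term
\[
\eps\Big[\iint\fe\,v\cdot W\dvx\Big]_0^t\le C\sqrt\eps .
\]
The same proof gives \eqref{Est} with $C\sqrt\eps$ in place of $C\eps$.

Only the admissibility of $\psi$ has to be checked again, since $\nabla_xk$ is now
just locally bounded. We may assume $\He(0)<+\infty$. As $k$ is bounded from
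above, \eqref{H2} then shows that $\fin\psi(0)\in L^1$. By \eqref{Lpsi} we still
have $|L\psi|\le C(1+|v|^2+|E^\eps|)$. The proof of Lemma \ref{Test} applies to the
bounded function $\psi_N=N\tanh(\psi/N)$ if $\zeta$ is radial in $v$, because the
magnetic field then does not act on $\zeta_R$. Since
$L\psi_N=\tanh'(\psi/N)L\psi+O(1/N)$, we can let $N\to+\infty$ by dominated and
monotone convergence. This gives \eqref{WF} for $\psi$, and shows that $\He$ is
bounded on $[0,T]$.
\end{remark}

\end{document}
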